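\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\defn}{\textbf}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\GC}{{\rm (G)}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

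\begin{document}

\title{Finite bases in algebraically coherent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that when a finite algebra with finitely many operations generates an algebraically coherent semi-abelian variety, its identities in $n$ variables define, for all large $n$, a variety which is again generated by a finite algebra. In particular, the algebra is a direct factor of a finite algebra with a finite basis of identities. Under an additional condition on Frattini ideals it has a finite basis itself. This gives a single proof of the theorems of Oates--Powell on groups, of Kruse and L'vov on associative and alternative rings, and of Bahturin--Ol'shanskii on Lie rings, and extends them to Leibniz rings, Poisson rings, restricted and graded Lie algebras, and rings with involution. A finite Lie algebra with a derivation shows that the additional condition cannot be left out.
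\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to apply \emph{algebraic coherence}, a categorical condition due to Cigoli, Gray and Van der Linden~\cite{CGV}, to the finite basis problem: do all identities of a given finite algebra follow from finitely many of them?

The answer is yes for groups, by the theorem of Oates and Powell~\cite{OP}; for associative and alternative rings, by Kruse and L'vov~\cite{Kruse,Lvov,Lvov2}; and for Lie rings, by Bahturin and Ol'shanskii~\cite{BO}. Semi-abelian categories are meant to explain such parallels, but here their axioms do not suffice. Polin found a finite non-associative ring without a finite basis~\cite{Polin}, and Vaughan-Lee a finite loop~\cite{VL}. Isaev~\cite{Isaev} even found a finite non-associative ring which is \emph{inherently non-finitely based}: it lies in no finitely based locally finite variety. Now non-associative rings and loops are two of the standard semi-abelian varieties which are not algebraically coherent, whereas groups and associative, alternative and Lie rings all satisfy the condition.

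Let $A$ be a finite algebra with finitely many operations which generates an algebraically coherent semi-abelian variety $\V$, and let $\V^{(n)}$ be the variety defined by the identities of $A$ in $n$ variables. Our first main result (Theorem~\ref{main A}) needs no further hypothesis: \emph{for all large $n$, the finitely based variety $\V^{(n)}$ is generated by a finite algebra}. Hence $A$ is a direct factor of a finitely based finite algebra, and is not inherently non-finitely based. Our second main result (Theorem~\ref{main B}) assumes in addition that, in each finite member of $\V$, the minimal ideals not contained in the Frattini ideal are nilpotent or perfect. For groups this condition, which we call \GC, follows from a theorem of Gasch\"utz~\cite{Gaschutz}. We show that \emph{under \GC, the algebra $A$ is finitely based and $\V$ has finitely many subvarieties}. The positive results quoted above are special cases. So are the finite basis theorems for finite Leibniz rings, Poisson rings, restricted Lie algebras, graded Lie rings and rings with involution (Theorem~\ref{examples}), for which we know of no earlier reference. Without \GC\ the conclusion fails, even in a locally algebraically cartesian closed variety (Theorem~\ref{counterexample}).

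The closest earlier work is that of Medvedev~\cite{Medvedev}, who gives sufficient conditions for a finite \emph{linear} algebra to generate a finitely based variety with finitely many subvarieties. His results include finite Jordan and Mal'tsev algebras, which ours do not cover. Finite graded associative algebras were recently treated in~\cite{BMD}. In universal algebra, finite basis theorems are known for residually small congruence modular varieties~\cite{McKenzie} and for products of nilpotent Mal'tsev algebras of prime power order~\cite{VL2,FM}; neither class contains all finite groups. Our counterexample is a relative of Bryant's pointed group~\cite{Bryant}.

From the classical proofs~\cite{OP,KN,Neumann} we take the overall plan, which is to bound first the chief factors and then the critical algebras. The bound on chief factors is obtained by passing conditions with small witnesses from $\V$ to $\V^{(n)}$, a device familiar from~\cite{McKenzie,BW}, and uses no information about simple algebras. The use of a noetherian property to prove that a variety is finitely generated comes from Aichinger and Mayr~\cite{AM}. They go down from a finitely generated variety to its subvarieties; algebraic coherence will allow us to go up.

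Section~\ref{sec commutators} collects what we need about commutators. In Section~\ref{sec local} we show that $\V^{(n)}$ is algebraically coherent and locally finite, and in Section~\ref{sec generation} that it is generated by a finite algebra. Section~\ref{sec basis}, which is independent of Section~\ref{sec generation}, contains the finite basis theorem. Examples and the counterexample are in Section~\ref{sec examples}. We end with a short summary.

\tableofcontents

\section{Commutators and chief factors}\label{sec commutators}

\subsection{Semi-abelian varieties.}
\emph{All varieties in this article have finitely many basic operations.} Recall from~\cite{BJ} that a variety is semi-abelian precisely when it has a unique constant $0$, a tuple $\alpha=(\alpha_1,\dots,\alpha_e)$ of binary terms and an $(e+1)$-ary term $\theta$ such that
\[
\alpha_i(x,x)=0\qquad\text{and}\qquad \theta(\alpha(x,y),y)=x.
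\]
Then $q(x,y,z)=\theta(\alpha(x,y),z)$ is a Mal'tsev term, and $x+y=q(x,0,y)$ satisfies $x+0=x=0+x$. Leaving trivial varieties aside, we fix the positive integers
\[
\nu=e\cdot(\text{largest arity of a basic operation}),\qquad d=(e+1)\nu .
\]
An algebra is \defn{$k$-generated} when it has at most $k$ generators. An \defn{ideal} $I$ of an algebra $B$ is a kernel, and its \defn{index} is $|B/I|$. Two elements $x$, $y$ are congruent modulo $I$ if and only if $\alpha(x,y)\in I^e$. The ideals form a modular sublattice of the lattice of subalgebras. For a subalgebra $P$, the join $P\join I$ is the union of the $I$-classes which meet~$P$. See~\cite{BB} for these facts.

\subsection{Higgins commutators.}
Given subalgebras $X_1,\dots,X_k$ of $B$, consider the $k$ endomorphisms of the coproduct $X_1\amalg\dots\amalg X_k$ which kill one summand and fix the others. The \defn{Higgins commutator} $[X_1,\dots,X_k]$ is the image in $B$ of the intersection of their kernels. Its elements are the values $c(\bar x_1,\dots,\bar x_k)$, with $\bar x_i$ in $X_i$, of the \defn{commutator terms}: those which vanish as soon as one of the tuples $\bar x_i$ is zero. It suffices to take $\bar x_i$ in a generating set of $X_i$. Commutators are symmetric, monotone and preserved by direct images. We also use the following~\cite{MM,HVdL}.
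\begin{itemize}
\item[(C1)] $[X,Y_1\join Y_2]=[X,Y_1]\join[X,Y_2]\join[X,Y_1,Y_2]$.
\item[(C2)] $X^Y=X\join[X,Y]$ is the ideal of $X\join Y$ generated by $X$.
\item[(C3)] $[X,Y]=0$ if and only if $+\colon X\times Y\to B$ is a homomorphism.
\end{itemize}
We say that $Y$ \defn{normalises} $X$ when $X^Y=X$. We write
\[
[X_1;X_2;\dots;X_k]=[[\cdots[X_1,X_2],\dots],X_k]
\]
for a \defn{left-normed} commutator, and $\gamma_k(X)=[X;\dots;X]$ with $k$ entries. An algebra $X$ is \defn{perfect} when $\gamma_2(X)=X$, and \defn{nilpotent} of class at most $k$ when $\gamma_{k+1}(X)=0$. It is \defn{abelian} when $\gamma_2(X)=0$. In that case it is an abelian group under $+$, all operations are additive, and joins of subalgebras are sums of subgroups.

\begin{lemma}\label{local}
Let $X$, $Y\leq B$ in a semi-abelian variety, and let $X'\leq X$ and $Y'\leq Y$ range over the $\nu$-generated subalgebras.
\begin{enumerate}
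\item[(a)] If all $[X',Y']$ are contained in $X$, then $Y$ normalises $X$.
\item[(b)] If all $[X',Y']$ are zero, then $[X,Y]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=\{(\theta(\bar x,y),y)\mid \bar x\in X^e,\ y\in Y\}$. For a basic operation $f$ and elements $u_j=\theta(\bar x_j,y_j)$ we have $f(\bar u)=\theta(\bar x',f(\bar y))$, where $\bar x'=\alpha(f(\bar u),f(\bar y))$. As terms, the entries of $\bar x'$ vanish when all $\bar x_j$ are zero. So they lie in $(X')^{Y'}\leq X$, where $X'$ is generated by the $\bar x_j$ and $Y'$ by the $y_j$. Hence $T$ is a subalgebra of $B\times Y$. It contains all $(x,0)$ and $(y,y)$, so also $(c(\bar x,\bar y),0)$ for each commutator term $c$. This forces $c(\bar x,\bar y)\in X$ and proves (a). Statement (b) follows from (C3).
\end{proof}

\begin{lemma}\label{generation}
If $I$ and $J$ are ideals of an algebra in a semi-abelian variety, then $[I,J]$ is the join of the subalgebras $[I',J']$, where $I'\leq I$ and $J'\leq J$ are $d$-generated.
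\end{lemma}
\begin{proof}
Let $X\leq I\meet J$ be this join, and let $X'\leq X$ and $Y'\leq I\join J$ be $\nu$-generated. Each element of $I\join J$ has the form $\theta(\bar a,b)$ with $\bar a\in I^e$ and $b\in J$. So $Y'\leq I'\join J'$ for an $e\nu$-generated $I'\leq I$ and a $\nu$-generated $J'\leq J$. Using (C1) twice,
\[
[X',Y']\leq [X',I']\join[X',J']\join[X',I',J']\leq[I',X']\join[X'\join I',J']\leq X.
\]
By Lemma~\ref{local}, $X$ is an ideal of $I\join J$ modulo which $[I,J]$ vanishes.
\end{proof}

\subsection{Algebraic coherence.}
A finitely complete category is \defn{algebraically coherent} when change of base in its fibration of points preserves jointly strongly epimorphic pairs. By~\cite[Theorem~3.21]{CGV}, for a semi-abelian variety this means:
\begin{itemize}
\item[(AC)] if a subalgebra $Y$ normalises $X_1$ and $X_2$, then it normalises $X_1\join X_2$.
\end{itemize}
The condition passes to subvarieties. It has the following consequences for ideals.
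\begin{itemize}
\item[(A1)] $[I,J]$ is an ideal, and corresponds to the Smith commutator of the associated congruences~\cite[Theorem~6.18]{CGV}. So~\cite{FM} it lies in $I\meet J$ and distributes over joins of ideals. If $[I,J]=0$, then the \defn{term condition} holds: for $\bar a\equiv\bar a'$ modulo $I$ and $\bar b\equiv\bar b'$ modulo $J$, an equality $t(\bar a,\bar b)=t(\bar a',\bar b)$ implies $t(\bar a,\bar b')=t(\bar a',\bar b')$. If $[I,I]=0$, then $q$ is a homomorphism on the algebra of triples whose entries are congruent modulo~$I$.
\item[(A2)] $[[J,K],I]\leq[I,J,K]=[[I,J],K]\join[[I,K],J]$; see~\cite[Theorem~7.1]{CGV}.
\item[(A3)] $[I_1,\dots,I_k]$ is contained in the join of the $[I_{\sigma(1)};\dots;I_{\sigma(k)}]$, where $\sigma$ ranges over all permutations. Indeed, by the main result of~\cite{SVdL} it is a join of nested binary commutators of $I_1,\dots,I_k$, and (A2) makes these left-normed.
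\end{itemize}
For the rest of this section, the ambient variety is semi-abelian and algebraically coherent.

\begin{lemma}\label{supplement}
Let $I$, $J$ be ideals of $B$ with $[I,J]=0$, and let $X\leq I$ and $P\leq B$ be subalgebras. Then $[X,P\join J]=[X,P]$. In particular, if $P\join J=B$ and $P$ normalises~$X$, then $X$ is an ideal of $B$.
\end{lemma}
\begin{proof}
Use (C1), and $[X,P,J]\leq[I,B,J]=[[I,B],J]\join[[I,J],B]=0$.
\end{proof}

\begin{lemma}\label{iterated}
Let $B$ be an algebra.
\begin{enumerate}
\item[(a)] If $M$, $I_1,\dots,I_k$ are ideals of $B$ and $M$ is abelian, then $[M;I_1;\dots;I_k]$ is the join of the $[M';I_1';\dots;I_k']$, where $M'\leq M$ and $I_j'\leq I_j$ are $d$-generated.
\item[(b)] If $\gamma_{k+1}(P)=0$ for all $(1+k\nu)$-generated $P\leq B$, then $\gamma_{k+1}(B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (A2) we have $[M,B,M]=0$. So by (C1), each $[-,P]$ preserves joins of subalgebras of $M$. Now (a) follows from Lemma~\ref{generation} by induction on $k$.

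For (b), note that $\gen z$ is an ideal whenever $[\gen z,B]=0$. By distributivity these elements $z$ form an ideal which commutes with $B$, the centre. Let $0=\zeta_0\leq\zeta_1\leq\cdots$ be the upper central series. If $z\notin\zeta_{i+1}$, then Lemma~\ref{local}~(b) gives a $\nu$-generated $Y$ with $[\gen z,Y]\nleq\zeta_i$. Thus from $z\notin\zeta_k$ we would obtain $\nu$-generated $Y_1,\dots,Y_k$ with $[\gen z;Y_1;\dots;Y_k]\neq0$. Hence $\zeta_k=B$.
\end{proof}

\subsection{Chief factors.}
A \defn{chief factor} of $B$ is a quotient $H/K$ of ideals such that $H$ covers $K$. Its \defn{centraliser} is the largest ideal $C$ with $[H,C]\leq K$; the ideals below $C$ are said to \defn{centralise} it. Perspective chief factors are isomorphic and have the same centraliser. So by the Jordan--H\"older theorem, each chief factor of a finite algebra shares its order and its centraliser with a factor of any given chief series. A nilpotent ideal $N$ centralises all chief factors, since otherwise, modulo $K$, we find $H=[H,N]\leq\gamma_k(N)$ for all $k$.

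For an ideal $I$ of a finite algebra, $\rad I$ is the meet of the ideals covered by $I$, with $\rad0=0$. The \defn{Loewy length} $\ell(I)$ is the least $k$ such that $\rad^kI=0$. We use the following standard consequences of modularity. The ideal $I/\rad I$ is a join of minimal ideals. The operator $\rad$ preserves joins and commutes with surjective homomorphisms. If $I=J\join\rad I$, then $I=J$. Finally, $\ell(I\join J)=\max(\ell(I),\ell(J))$, and $\ell(I)\leq\ell(I/J)+\ell(J)$ when $J\leq I$.

\begin{lemma}\label{descent}
Let $M$, $I_1,\dots,I_k$ be ideals of a finite algebra. If each chief factor below $M$ is centralised by some $I_j$, then $[M;I_1;\dots;I_k]\leq\rad M$.
\end{lemma}
\begin{proof}
Modulo $\rad M$, write $M$ as a join of minimal ideals and use distributivity.
\end{proof}

The next lemma is well known; compare~\cite[Chapter~10]{FM}.

\begin{lemma}\label{in V}
Let $P$ be a finite member of the variety generated by an algebra $A$ with $m$ elements. Then $\ell(P)\leq m$, and each chief factor of $P$ has order at most $m$ and a centraliser of index at most $m$. If $P$ is nilpotent, then $\gamma_{m+1}(P)=0$.
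\end{lemma}
\begin{proof}
The first two claims pass to quotients, so let $P\leq A^k$. All projections kill $\rad^mP$. If $K_i$ is the kernel of the $i$-th projection, then a chief factor between $K_1\meet\dots\meet K_i$ and $K_1\meet\dots\meet K_{i-1}$ is perspective to a chief factor above $K_i$, and $|P/K_i|\leq m$. The last claim follows from Lemma~\ref{descent}.
\end{proof}

\section{The identities in $n$ variables}\label{sec local}
In Sections~\ref{sec local}--\ref{sec basis} we fix an algebra $A$ with $m\geq2$ elements which generates an algebraically coherent semi-abelian variety $\V$. We fix $n\geq dm^3$ and put
\[
\W=\V^{(n)},\qquad s=m(m+1)/2.
\]
The variety $\W$ is semi-abelian, with the same terms $\alpha$ and $\theta$. It is finitely based by Birkhoff's theorem~\cite{Birkhoff}. Call a subalgebra \defn{small} when it is $n$-generated. An algebra lies in $\W$ if and only if its small subalgebras lie in $\V$, in which case they are finite. Our choice of $n$ ensures that $(1+ms)d$, $s+2m+2\nu$ and $s+3m+1$ are at most $n$.

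\begin{proposition}\label{W coherent}
The variety $\W$ is algebraically coherent.
\end{proposition}
\begin{proof}
Let $Y$ normalise $X_1$ and $X_2$ in a member of $\W$, and put $X=X_1\join X_2$. Fix a $\nu$-generated $Y'\leq Y$. The set $S=\{x\in X\mid\gen x^{Y'}\leq X\}$ contains $X_1$ and $X_2$. For $x_1,\dots,x_\nu\in S$, we may apply (AC) in the small subalgebra $\gen{x_1,\dots,x_\nu}\join Y'$ to find
\[
\gen{x_1,\dots,x_\nu}^{Y'}=\gen{x_1}^{Y'}\join\dots\join\gen{x_\nu}^{Y'}\leq X.
\]
So $S$ is closed under the basic operations, and $S=X$. The same formula and Lemma~\ref{local}~(a) now show that $Y$ normalises $X$.
\end{proof}

Hence all of Section~\ref{sec commutators} is available in $\W$.

\begin{definition}
Let $B\in\W$. A \defn{witness} for $(a_1,\dots,a_s)\in B^s$ is a finite subalgebra $P\in\V$ of $B$ which contains all $a_i$ and has a chief factor whose centraliser contains no~$a_i$. A tuple without a witness is \defn{inert}. A sequence of ideals $\II=(I_1,\dots,I_s)$ is \defn{inert} when all tuples in $I_1\times\dots\times I_s$ are.
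\end{definition}

Thus, if $\II$ is inert and $P$ is small, then each chief factor of $P$ is centralised by some $I_j\meet P$. Inertness does not depend on the order of the entries.

\begin{lemma}\label{witness}
If $P$ is a witness for a tuple, then so is each finite subalgebra $P'\in\V$ of $B$ containing $P$. Moreover, the tuple then has an $(s+2m)$-generated witness.
\end{lemma}
\begin{proof}
Let $H/K$ be the given chief factor of $P$, and $C$ its centraliser. Intersect a chief series $(H_i)_i$ of $P'$ with $P$ and refine the result. We see that $C$ is the centraliser of a chief factor between $H_i\meet P$ and $H_{i+1}\meet P$, for some $i$. The centraliser $C'$ of $H_{i+1}/H_i$ then satisfies $C'\meet P\leq C$. This proves the first claim.

By Lemma~\ref{in V}, the tuple together with representatives for $P/C$ and $H/K$ generates an $(s+2m)$-generated subalgebra $P_0$. Work modulo $K$, so that $H\leq P_0$, $[H,C]=0$ and $P_0\join C=P$. By Lemma~\ref{supplement}, $H$ is a minimal ideal of $P_0$. If $J$ is its centraliser in $P_0$, then $J\join C$ is an ideal of $P$, and $[H,J\join C]=[H,J]=0$ by the same lemma. So $J\leq C$, and $P_0$ is a witness.
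\end{proof}

\begin{lemma}\label{inert}
If an ideal $K$ of $B\in\W$ has index greater than $m$, then there is an inert sequence of ideals, none of which is contained in $K$.
\end{lemma}
\begin{proof}
We first show that, given $a_2,\dots,a_s$, the set $S$ of those $a$ for which $(a,a_2,\dots,a_s)$ is inert is an ideal. It contains $0$. Take $\bar x\in S^\nu$, $\bar y\in B^\nu$ and $b\in\gen{\bar x}^{\gen{\bar y}}$. If $b\notin S$, then by Lemma~\ref{witness} the tuple $(b,a_2,\dots,a_s)$ has a small witness containing $\bar x$ and~$\bar y$. The corresponding centraliser avoids $a_2,\dots,a_s$, so it contains the entries of~$\bar x$. Being an ideal, it contains $b$, which is absurd. Hence $S$ is a subalgebra, and an ideal by Lemma~\ref{local}~(a). Changing one entry at a time, we conclude that the ideals generated by the entries of an inert tuple form an inert sequence.

Now let $x_0,\dots,x_m$ be distinct modulo $K$. For $u<v$, choose an entry $a_{uv}$ of $\alpha(x_u,x_v)$ outside $K$. If the $s$-tuple $(a_{uv})_{u<v}$ had a witness, it would have a small one containing all $x_u$. There each centraliser has index at most $m$, so it identifies two of the $x_u$ and contains some $a_{uv}$. Thus the tuple is inert.
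\end{proof}

We abbreviate $[M;I_1;\dots;I_s]$ to $[M;\II]$.

\begin{lemma}\label{law}
If $M$ is an abelian ideal of $B\in\W$ and $\II_1,\dots,\II_m$ are inert sequences, then $[M;\II_1;\dots;\II_m]=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{iterated}~(a) it suffices to prove this after intersecting all ideals with a small subalgebra $P$. There the commutator lies in $\rad^mP=0$, by Lemma~\ref{descent}.
\end{proof}

\begin{proposition}\label{chief}
Each chief factor of a member of $\W$, finite or not, has order at most $m$ and a centraliser of index at most $m$.
\end{proposition}
\begin{proof}
We may assume that the factor is a minimal ideal $M$ of $B$. Suppose that its centraliser $C$ has index greater than $m$. Lemma~\ref{inert} gives an inert sequence with $[M,I_j]=M$ for all $j$. By Lemma~\ref{law}, $M$ is not abelian, so it is perfect. On the other hand $M\leq I_j$ for all $j$, so each small $P\leq M$ centralises all of its own chief factors, and $\gamma_{m+1}(P)\leq\rad^mP=0$. Then $M$ is nilpotent by Lemma~\ref{iterated}~(b), a contradiction.

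Now let $P$ be generated by representatives for $B/C$ and a non-zero element of~$M$. By Lemma~\ref{supplement}, each ideal of $P$ inside $M$ is an ideal of $B$. So $M=M\meet P$ is a minimal ideal of the small subalgebra $P$, and $|M|\leq m$.
\end{proof}

\begin{proposition}\label{Loewy}
Each finite $B\in\W$ satisfies $\ell(B)\leq\lambda$, where $\lambda=m^5+m$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $M$ be an abelian ideal and $K$ an ideal of index at most $m$. Let $M_K$ be the final value of the descending chain $M\geq[M;K]\geq[M;K;K]\geq\cdots$. We claim that $\ell(M/M_K)\leq m^2$.

Assume that $M_K=0$. For $P$ small, $K\meet P$ then centralises all chief factors of $P$ below $M\meet P$. By Lemmas~\ref{descent} and~\ref{iterated}~(a), the chain therefore reaches $0$ in at most $m$ steps. So it suffices to show that $\ell(M)\leq m$ when $[M,K]=0$. Let $P$ be generated by representatives for $B/K$ and one element of $M$. By Lemma~\ref{supplement}, $M\meet P$ is an ideal of $B$, below which $P$ and $B$ have the same ideals. So its Loewy length is at most $m$, and $M$ is a join of such ideals.

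\emph{Step 2.} We claim that if $M$ is an abelian ideal with $\ell(M)>m^3$, then there is an inert sequence $\II$ with $\ell([M;\II])\geq\ell(M)-m^3$.

We construct ideals $M=M_0\geq M_1\geq\cdots$ and $B=K_0>K_1>\cdots$ such that $\ell(M_i)\geq\ell(M)-im^2$. Suppose that $K_i$ has index at most $m$, so that $i<m$. Put $N=(M_i)_{K_i}$. Then $[N,K_i]=N$, and $\ell(N)\geq\ell(M_i)-m^2>0$ by Step~1. Write $N$ as an irredundant join of join-irreducible ideals $J$. Each of them satisfies $[J,K_i]=J$, since otherwise $[J,K_i]\leq\rad J\leq\rad N$, which makes $J$ redundant. Let $M_{i+1}$ be one of them with $\ell(M_{i+1})=\ell(N)$, and let $C_{i+1}$ be the centraliser of the chief factor $M_{i+1}/\rad M_{i+1}$. For any ideal $I$,
\begin{equation}\label{top}
[M_{i+1},I]=M_{i+1}\quad\text{if and only if}\quad I\nleq C_{i+1}.
\end{equation}
Hence $K_{i+1}=K_i\meet C_{i+1}$ is strictly smaller than $K_i$.

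For some $t\leq m$, the index of $K_t=C_1\meet\dots\meet C_t$ exceeds $m$. Apply Lemma~\ref{inert} to~$K_t$. Order the resulting ideals $I_j$ so that the least $i$ with $I_j\nleq C_i$ is a non-decreasing function of $j$. Then~\eqref{top} gives $[M;\II]\geq M_t$, which proves the claim.

\emph{Step 3.} Each abelian ideal has Loewy length at most $m^4$, since otherwise $m$ applications of Step~2 would contradict Lemma~\ref{law}. Let $N$ be the meet of the centralisers of all chief factors of $B$. By Proposition~\ref{chief}, $B/N$ is a subdirect product of algebras of order at most $m$, so $\ell(B/N)\leq m$. The ideal $N$ is nilpotent by Lemma~\ref{descent}, so $\gamma_{m+1}(N)=0$ by Lemmas~\ref{in V} and~\ref{iterated}~(b). Each $\gamma_i(N)/\gamma_{i+1}(N)$ is an abelian ideal in a quotient of $B$. Hence $\ell(N)\leq m^5$.
\end{proof}

\begin{proposition}\label{locally finite}
The variety $\W$ is locally finite.
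\end{proposition}
\begin{proof}
Let $B\in\W$ be finitely generated, and let $R$ be an ideal of finite index. Since $B/R$ is finitely presented, $R$ is finitely generated as an ideal. So if $R\neq0$, it covers some ideal $J$. For any such $J$, each element of $B/J$ has the form $\theta(\bar x,y)$, where $\bar x\in(R/J)^e$ and $y$ lies in a fixed set of representatives for $B/R$. By Proposition~\ref{chief}, the index of $J$ is at most $m^e|B/R|$. There are only finitely many ideals of any given finite index, so the meet $R'$ of all these $J$ has finite index. We put $0'=0$.

Let $R_0=B$ and $R_{j+1}=R_j'$. In the finite algebra $B/R_{\lambda+1}$, the images of $R_0,\dots,R_{\lambda+1}$ are the iterated radicals. Proposition~\ref{Loewy} gives $R_\lambda=R_{\lambda+1}$. Hence $R_\lambda=0$, and $B$ is finite.
\end{proof}

\section{Finite generation}\label{sec generation}
We now show that the elements of all finite free $\W$-algebras are separated by homomorphisms to a single one. It will be enough to use those homomorphisms which identify generators.

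\subsection{Bounded functors.}
Let $E$ be a finite set. The objects of the category $\FS_E$ are the non-empty finite sets $S$ with a \defn{colouring} $\varphi\colon S\to E$. Its morphisms are the colour-preserving surjections. We write $\FS$ when $E$ is a singleton. A functor $G$ from $\FS_E$ to finite pointed sets is \defn{bounded} when, for some $r$, each non-zero element of each $G(S,\varphi)$ has a non-zero image under a morphism whose codomain has at most $r$ elements.

For a functor $G$ from $\FS_{E\times E'}$ to finite abelian groups, we define a functor on~$\FS_E$ by
\[
\Sigma G(S,\varphi)=\bigoplus_{\chi\colon S\to E'}G(S,\varphi,\chi).
\]
A morphism $\sigma$ acts as $G(\sigma)$ from the summand $\chi'\sigma$ to the summand $\chi'$, and kills the summand $\chi$ when $\chi$ does not factor through $\sigma$.

\begin{lemma}\label{bounded}
Bounded functors have the following properties.
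\begin{enumerate}
\item[(a)] Subfunctors of a bounded functor, and its restrictions along $\FS_{E\times E'}\to\FS_E$, are bounded. If a natural transformation has a bounded kernel and a bounded codomain, then its domain is bounded.
\item[(b)] If all $G(\sigma)$ are surjective and the numbers $|G(S,\varphi)|$ have an upper bound, then $G$ is bounded.
\end{enumerate}
For functors to finite abelian groups, moreover:
\begin{enumerate}
\item[(c)] $G$ is bounded if and only if $\Sigma G$ is.
\item[(d)] Finite direct sums, quotients and tensor products of bounded functors are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
For restrictions, replace a surjection $\sigma\colon S\to T$ by the surjection of $S$ onto the image of $(\sigma,\chi)\colon S\to T\times E'$. The rest of (a), statement (c) and the case of direct sums are immediate from the definitions.

For (b), describe an object by the vector in $\mathbb N^E$ which counts its elements of each colour. There is a morphism $v\to w$ when $v\geq w$ and the supports agree. By Dickson's lemma, the set of vectors with a given support and a given value of $|G|$ has finitely many minimal elements. So each object admits a morphism to one of finitely many objects which $G$ sends to a bijection.

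For quotients we may assume that $E$ is a singleton, by (c) and the exactness of~$\Sigma$. Then $G$ is bounded if and only if $\mathrm{Hom}(G(-),\mathbb Q/\mathbb Z)$ is a finitely generated $\FS^{\mathrm{op}}$-module over $\mathbb Z$. By a theorem of Sam and Snowden~\cite[Section~8.1]{SS}, over a noetherian ring each submodule of a finitely generated $\FS^{\mathrm{op}}$-module is finitely generated.

Finally, let $G$ and $H$ be bounded, with a common bound $r$. Both are killed by a positive integer. Filtering them by their multiples, and using (a), closure under quotients and right exactness of $\otimes$, we may assume that each is killed by a prime. If the primes differ then $G\otimes H=0$. Otherwise we tensor over a field, so the maps $G(\sigma)\otimes H(\sigma')$, where $\sigma$ and $\sigma'$ have codomains of size at most $r$, are jointly injective. Both $\sigma$ and $\sigma'$ factor through the image of $(\sigma,\sigma')$, which has at most $r^2$ elements.
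\end{proof}

\subsection{Natural ideals.}
Write $F(S)$ for the free $\W$-algebra on a finite set $S$; it is finite by Proposition~\ref{locally finite}. When $E$ is a finite member of $\W$, a colouring $\varphi$ extends to a homomorphism $\varphi\colon F(S)\to E$, whose kernel we denote $K_\varphi$, or just $K$. A \defn{natural ideal} on $\FS_E$ is a family of ideals $I(S,\varphi)$ of the algebras $F(S)$ such that each $F(\sigma)$ maps $I(S,\varphi'\sigma)$ \emph{onto} $I(T,\varphi')$. The ideals $\rad^jF$ and $K$ are natural, as are joins and commutators of natural ideals. If $I$ is natural then so is $K\meet I$, because $K_{\varphi'\sigma}=F(\sigma)^{-1}(K_{\varphi'})$.

\begin{lemma}\label{first layer}
For any finite $E\in\W$, the functor $F/[K,K]$ on $\FS_E$ is bounded.
\end{lemma}
\begin{proof}
If $|S|>3|E|$, choose four elements $x_1,\dots,x_4$ of the same colour. Let $\varepsilon$ send $x_2$ to $x_1$, and let $\varepsilon'$ send $x_4$ to $x_3$, both fixing the other generators. They induce endomorphisms of $F(S)/[K,K]$ which are congruent to the identity modulo the abelian ideal $K/[K,K]$. By (A1),
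\[
g\mapsto q(\varepsilon g,\varepsilon\varepsilon'g,\varepsilon'g)
\]
is an endomorphism. It fixes the generators, so it is the identity. Hence a non-zero element $g$ survives one of the two identifications $x_1=x_2$ and $x_3=x_4$. Repeat this until at most $3|E|$ generators are left.
\end{proof}

From now on, $E$ is the product of all members of $\W$ of order at most $m$, up to isomorphism. Each of them embeds in $E$. So by Proposition~\ref{chief}, the centraliser of any chief factor of $F(S)$ is the kernel of a colouring.

\begin{lemma}\label{next layer}
Let $Y\leq X\leq K$ be natural ideals on $\FS_E$ such that $X/Y$ is always a join of minimal ideals of $F/Y$. If $X/Y$ is bounded, then so is $[K,X]/[K,Y]$.
\end{lemma}
\begin{proof}
\emph{Step 1: decomposition by centralisers.} For a second colouring $\chi\colon S\to E$, let $U_\chi$ be the join of $Y$ and all ideals $H\leq X$ covering $Y$ for which the centraliser of $H/Y$ equals $K_\chi$. Then $X=\bigvee_\chi U_\chi$. By Jordan--H\"older, the $U_\chi$ which belong to distinct kernels $K_\chi$ are independent modulo $Y$.

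Let $\sigma$ be a morphism of $\FS_E$ and $N=\Ker F(\sigma)$. An ideal $H$ as above is either mapped into $Y$, or else $H/Y$ is perspective to $(H\join N)/(Y\join N)$. In the second case it is mapped onto a chief factor whose centraliser has inverse image $K_\chi$; then $N\leq K_\chi$, so that $\chi$ factors through $\sigma$. Since the interval from $Y$ to $X$ is complemented, each minimal ideal inside the image of $X/Y$ is the image of a minimal ideal inside $X/Y$. It follows that $F(\sigma)$ maps $U_{\chi'\sigma}$ onto $U_{\chi'}$, and maps $U_\chi$ into $Y$ when $\chi$ does not factor through $\sigma$. In particular, $U$ is a natural ideal on $\FS_{E\times E}$, and $U/Y$ is bounded.

From here on we compute modulo $[K,Y]$. Thus $[K,Y]=0$, and $Y$ is abelian. Since $[K,X]=\bigvee_\chi[K,U_\chi]$ and $[K,U_\chi]\leq U_\chi$, independence and the modular law give
\[
[K,X]\meet Y=\bigvee_\chi\bigl([K,U_\chi]\meet Y\bigr).
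\]
So the kernel $[K,X]\meet Y$ of $[K,X]\to X/Y$ is a quotient of the functor $\Sigma([K,U]\meet Y)$. By Lemma~\ref{bounded}, it remains to prove that $[K,U]$ is bounded on $\FS_{E\times E}$.

If one of the factors $H/Y$ in $U/Y$ is not abelian, then $U=H$: indeed $H\nleq K_\chi$, whereas $H$ centralises every other minimal ideal of $F/Y$. No morphism of $\FS_{E\times E}$ kills such a factor, because $Y\join N\leq K_\chi$. Hence there are no morphisms between the objects where $U/Y$ is abelian and those where it is not, and we may treat these two cases separately.

\emph{Step 2: $U/Y$ is not abelian.} Then $U=[U,U]\join Y$, so $[K,U]\leq[U,U]$. By Proposition~\ref{chief}, $U=P\join Y$ for an $m$-generated subalgebra $P$. Two applications of Lemma~\ref{supplement} give $[U,U]=[P,P]$. So the order of $[K,U]$ is at most that of the free algebra on $m$ generators, and Lemma~\ref{bounded}~(b) applies.

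\emph{Step 3: $U/Y$ is abelian.} Let $L=K\meet K_\chi$, the kernel of the colouring $(\varphi,\chi)$. Either $U=Y$ or $U\leq L$. In both cases $[U,U]\leq[L,U]\leq Y$, so that by (A2)
\[
[[L,L],U]=[L,L,U]=[L,U,U]=0.
\]
Up to equivalence in $\W$ there are finitely many commutator terms $c(\bar x,\bar y)$ in two $d$-tuples. By Lemma~\ref{generation}, their values $c(\bar l,\bar u)$ with $\bar l\in L^d$ and $\bar u\in U^d$ generate the abelian group $[L,U]$. By the term condition, applied to $[[L,L],U]=0$ and to $[Y,K]=0$, such a value depends only on $\bar l$ modulo $[L,L]$ and on $\bar u$ modulo $Y$. It is additive in $\bar l$, because the entries of
\[
\alpha\bigl(c(\bar l+\bar l',\bar u),\;c(\bar l,\bar u)+c(\bar l',\bar u)\bigr)
\]
are commutator terms in $\bar l$, $\bar l'$, $\bar u$, and $[L,L,U]=0$. Likewise it is additive in $\bar u$. So $[L,U]$ is naturally a quotient of a finite direct sum of copies of
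\[
(L/[L,L])^d\otimes(U/Y)^d,
\]
where $L/[L,L]$ is taken in $F$. It is bounded by Lemma~\ref{first layer}, applied to $E\times E$, and Lemma~\ref{bounded}.

Now compute modulo $[L,U]$ as well. Then $U$ is abelian and $[K,U,U]=0$. The abelian group $[K,U]$ is generated by the values $c(\bar k,\bar u)$ with $\bar k\in K^d$. By the same arguments, these are additive in $\bar u$, and depend only on $\bar u$ modulo $Y$ and on $\bar k$ modulo $L$, that is, on $\chi(\bar k)\in E^d$. Morphisms do not change the subset $\chi(K)$ of $E$. So $[K,U]/[L,U]$ is a quotient of a direct sum of copies of $(U/Y)^d$, indexed by the finitely many pairs $(c,\bar a)$ with $\bar a\in E^d$; we use the zero map when $\bar a\notin\chi(K)^d$. Hence it is bounded, and so is $[K,U]$.
\end{proof}

\begin{theorem}\label{main A}
Let $A$ be an algebra with $m\geq2$ elements which generates an algebraically coherent semi-abelian variety $\V$. For each $n\geq dm^3$, the variety $\V^{(n)}$ is algebraically coherent, finitely based, and generated by a finite algebra.
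\end{theorem}
\begin{proof}
Only the last claim remains. Put $R_j=\rad^jF$. We prove by induction on $j$ that the functor $R_j/R_{j+1}$ on $\FS$ is bounded.

On $\FS_E$, consider the natural ideals $X_i=K\meet R_i$. Each $X_i/X_{i+1}$ is a join of minimal ideals and embeds in $R_i/R_{i+1}$, so it is bounded for $i<j$. Since $X_0=K$, Lemmas~\ref{first layer} and~\ref{next layer} show that $F/[K,X_j]$ is bounded. Its subfunctor $X_j/[K,X_j]$ has abelian values, so the quotient
\[
G=X_j/(X_{j+1}\join[K,X_j])
\]
is bounded too, say with bound $r_j$.

Take $g\in R_j(S)$ outside $R_{j+1}(S)$. There is an ideal $J$, covered by $R_j(S)$, with $g\notin J$. Choose $\varphi$ so that $K$ is the centraliser of $R_j(S)/J$. Then $R_{j+1}\leq J\leq K$. If $g\notin K$, then the image of $g$ under $S\to\varphi(S)$ lies outside $K$, hence outside $R_{j+1}$. If $g\in K$, then $g$ is non-zero in $G(S,\varphi)$, because $X_{j+1}\join[K,X_j]\leq J$. So some surjection onto a set of at most $r_j$ elements sends $g$ into $K$ but outside $X_{j+1}$, hence outside $R_{j+1}$. This completes the induction.

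As $R_\lambda=0$ by Proposition~\ref{Loewy}, the functor $F$ is bounded, say with bound $r$. Each $F(S)$ then embeds in a power of the free algebra on $r$ generators. This finite algebra generates $\W$.
\end{proof}

Statement (b) below answers the question of Eilenberg and Sch\"utzenberger~\cite{ES} for the algebras considered here. We use two results of Aichinger and Mayr~\cite[Theorem~1.2 and Corollary~1.5]{AM} on a variety generated by a finite algebra with a Mal'tsev term: each of its subvarieties is generated by a finite algebra, and if all of them are finitely based, then there are only finitely many.

\begin{corollary}\label{corollary}
Let $\U$ be an algebraically coherent semi-abelian variety.
\begin{enumerate}
\item[(a)] Each finite $A\in\U$ is a direct factor of a finitely based finite algebra. In particular, it is not inherently non-finitely based.
\item[(b)] A finite $A\in\U$ is finitely based as soon as some finite set of its identities has the same finite models as the set of all its identities.
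\item[(c)] If $\U$ is finitely based, then all finite members of $\U$ are finitely based if and only if each of them generates a variety with finitely many subvarieties.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\V$ be generated by $A$, and let $n$ be large. If $B$ is a finite generator of $\V^{(n)}$, then so is $A\times B$, which proves (a). In (b), the locally finite varieties $\V$ and $\V^{(n)}$ have the same finite members. In (c) we have $\V^{(n)}\subseteq\U$. If $\V^{(n)}$ has finitely many subvarieties, then $\V$ is defined within it by finitely many identities. The converse follows from the results just quoted.
\end{proof}

\section{The finite basis theorem}\label{sec basis}
A finite algebra is \defn{critical} when it does not lie in the variety generated by its proper subalgebras and proper quotients. A locally finite variety is generated by its critical members. A \defn{Cross variety} is a finitely based, locally finite variety with finitely many critical members, up to isomorphism. It has finitely many subvarieties, so all of them are finitely based.

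The \defn{core} of a subalgebra is the largest ideal it contains. The \defn{Frattini ideal} $\Phi(Q)$ of a finite algebra $Q$ is the meet of the cores of its maximal subalgebras. Note that $P\join\Phi(Q)=Q$ implies $P=Q$.

\begin{definition}
An algebraically coherent semi-abelian variety satisfies \defn{condition \GC} when in each finite member $Q$, every ideal which is minimal amongst those not contained in $\Phi(Q)$ is nilpotent or perfect.
\end{definition}

We keep the notation of Section~\ref{sec local}, and write $\mu$ for the order of the free $\V$-algebra on $m+1$ generators.

\begin{lemma}\label{core}
In a finite $B\in\W$, the core of a maximal subalgebra $H$ has index at most $\mu$.
\end{lemma}
\begin{proof}
We may assume that the core is zero. Let $M$ be a minimal ideal, with centraliser $C$. Then $H\join M=B$, so $H\meet C$ is an ideal by Lemma~\ref{supplement}. It is therefore zero, and $|H|\leq|B/C|\leq m$. Hence $B$ is $(m+1)$-generated, and lies in $\V$.
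\end{proof}

The next lemma adapts the classical test for non-criticality of a group~\cite{OP,KN,Neumann}.

\begin{lemma}\label{test}
Let $Q=L\join M_1\join\dots\join M_k$ in $\W$, where $k\geq2$, $L$ is a subalgebra and the $M_i$ are ideals. If $[M_{\sigma(1)};\dots;M_{\sigma(k)}]=0$ for all permutations $\sigma$, then $Q$ lies in the variety $\U$ generated by the subalgebras $Q_i=L\join\bigvee_{j\neq i}M_j$.
\end{lemma}
\begin{proof}
Let $\pi\colon B=L\amalg M_1\amalg\dots\amalg M_k\to Q$ be the canonical surjection, and let $\varepsilon_0,\dots,\varepsilon_k$ be the commuting idempotent endomorphisms of $B$ which kill one summand each. Let $N$ be the least ideal with $B/N\in\U$. It is stable under endomorphisms. For $i\geq1$ we have $\pi\varepsilon_i(N)=0$, since $\pi\varepsilon_i$ lands in $Q_i$. We must show that $\pi(N)=0$.

By protomodularity, a subalgebra $Z$ which is stable under $\varepsilon_i$ equals $(Z\meet\Ker\varepsilon_i)\join\varepsilon_i(Z)$. Applying this for $i=1,\dots,k$ in turn, we find $\pi(N)=\pi(N\meet T)$, where $T=\bigwedge_{i\geq1}\Ker\varepsilon_i$. Applying it to $T$ and $\varepsilon_0$, we find
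\[
\pi(T)=[L,M_1,\dots,M_k]\join[M_1,\dots,M_k]\leq[Q,M_1,\dots,M_k]\join[M_1,\dots,M_k].
\]
This vanishes by (A3), because deleting the entry $Q$ from a left-normed commutator of ideals can only enlarge it.
\end{proof}

\begin{proposition}\label{critical}
Suppose that $\V$ satisfies \GC. Let $Q\in\W$ be a non-zero critical algebra whose proper quotients lie in $\V$. Then $Q$ is $r$-generated, where $r=m\mu^{m^2+m}$.
\end{proposition}
\begin{proof}
Being critical, $Q$ has a unique minimal ideal $Z$. Let $C$ be its centraliser, and put $\Phi=\Phi(Q)$. Since $Q/Z\in\V$, we have $\ell(Q)\leq m+1$. If $Z\nleq\Phi$, then some maximal subalgebra has core zero, and $|Q|\leq\mu$. So assume that $Z\leq\Phi$.

Choose maximal subalgebras $H_1,\dots,H_k$, with cores $K_1,\dots,K_k$ and with $k\geq0$ as small as possible, such that
\[
C\meet K_1\meet\dots\meet K_k\leq\Phi.
\]
Then $|Q/\Phi|\leq m\mu^k$, and representatives for $Q/\Phi$ generate $Q$. We assume that $k>m^2+m$ and derive a contradiction.

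For each $i$, choose an ideal $M_i\leq C\meet\bigwedge_{j\neq i}K_j$ which is minimal amongst those not contained in $\Phi$. Then $M_i\nleq K_i$, so $H_i\join M_i=Q$. For $j\neq i$ we have $M_i\leq H_j$ and $[M_i,M_j]\leq M_i\meet K_i\leq\Phi$. Any subalgebra $H\geq M_i$ is a union of $M_i$-classes, each of which meets $H_i$, so that $H=(H\meet H_i)\join M_i$. By induction,
\[
Q=L\join M_1\join\dots\join M_k,\qquad\text{where } L=H_1\meet\dots\meet H_k.
\]
The subalgebras $Q_i\leq H_i$ of Lemma~\ref{test} are proper.

We have $Z<M_i$ and $\Phi(Q/Z)=\Phi/Z$. By \GC, the ideal $M_i/Z$ is nilpotent or perfect. In the first case $M_i$ is nilpotent, because $M_i\leq C$; so it centralises all chief factors. In the second case $[M_i,M_i]\nleq\Phi$.

Let $C'$ be the centraliser of any chief factor of $Q$. If $M_i\nleq C'$, then we are in the second case, while $[M_i,C']\leq M_i\meet C'\leq\Phi$ by minimality of $M_i$. Hence
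\[
M_i\nleq C'\join\bigvee_{j\neq i}M_j.
\]
Joining such ideals $M_i$ to $C'$ one at a time thus gives a strictly ascending chain. As $|Q/C'|\leq m$, there are fewer than $m$ of them. So amongst any $m$ of the $M_i$, there is one which centralises the given chief factor. By Lemma~\ref{descent}, each $[M_{\sigma(1)};\dots;M_{\sigma(k)}]$ lies in $\rad^{m+1}Q=0$. Lemma~\ref{test} now contradicts criticality.
\end{proof}

\begin{theorem}\label{main B}
In an algebraically coherent semi-abelian variety which satisfies \GC, every finite algebra generates a Cross variety. In particular, every finite algebra is finitely based.
\end{theorem}
\begin{proof}
Both hypotheses pass to the variety $\V$ generated by the given algebra, which we may take to be non-zero. The number $r$ of Proposition~\ref{critical} does not depend on $n$, so let $n\geq\max(dm^3,r)$. If $\W\neq\V$, then by Proposition~\ref{locally finite} there is a finite $Q\in\W$ outside $\V$, which we choose of least order. It is critical, and its proper quotients lie in $\V$. So it is $n$-generated, and lies in $\V$ after all. Hence $\V=\W$ is finitely based. Its critical members are $r$-generated, so there are finitely many.
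\end{proof}

\section{Examples and a counterexample}\label{sec examples}

\begin{lemma}\label{criteria}
An algebraically coherent semi-abelian variety satisfies \GC\ if each of its finite members $Q$ has one of the following properties:
\begin{enumerate}
\item[(a)] each ideal $M$ with $[M,M]\leq\Phi(Q)$ is nilpotent;
\item[(b)] there is a nilpotent ideal $N$ such that all ideals of $Q/N$ are perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be minimal amongst the ideals not contained in $\Phi(Q)$, and not perfect. Then $[M,M]\leq\Phi(Q)$, which settles (a). In (b), modularity gives $M=[M,M]\join(M\meet N)$. So $M\meet N\nleq\Phi(Q)$, and $M\leq N$.
\end{proof}

Rings need not have a unit. A grading by a finite group is given by its projections, viewed as unary operations. Automorphisms and anti-automorphisms are unary operations too, as are their inverses.

\begin{theorem}\label{examples}
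Each finite member of the following varieties generates a Cross variety:
\begin{enumerate}
\item[(a)] groups;
\item[(b)] associative rings and alternative rings, possibly equipped with finitely many automorphisms and anti-automorphisms, such as an involution;
\item[(c)] associative rings graded by a finite group;
\item[(d)] Lie rings and Leibniz rings, possibly graded by a finite group;
\item[(e)] Poisson rings;
\item[(f)] restricted Lie algebras over a finite field.
\end{enumerate}
\end{theorem}
\begin{proof}
Groups, and associative, alternative, Lie, Leibniz and Poisson rings, form categories of interest in the sense of Orzech, so they are algebraically coherent~\cite[Theorem~4.15]{CGV}. For these rings, the commutator of two ideals is spanned by the products of their elements, so nilpotence has its usual meaning. Adding a grading or (anti-)automorphisms changes neither joins of subalgebras, nor the relation of normalising, nor commutators of ideals. Hence (AC) persists.

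In a restricted Lie algebra, $Y$ normalises $X$ when $X$ is stable under all $\ad y$ with $y\in Y$. This passes to joins, since $\ad y$ is a derivation and $(\ad y)(x^{[p]})=(\ad x)^{p-1}(\ad y)(x)$. The commutator of two ideals is the $p$-closure of the span of their brackets, so nilpotence is that of the underlying Lie algebra.

It remains to check \GC. For groups, property (a) of Lemma~\ref{criteria} is Gasch\"utz's theorem~\cite{Gaschutz}. Cases (b) and (c) have property (b). Take for $N$ the radical, which is nilpotent and invariant under (anti-)automorphisms, or the graded radical. By the theorems of Wedderburn--Artin and Zorn, and the graded form of the former~\cite{NVO}, each ideal of $Q/N$ is generated by an idempotent.

The other cases have property (a), by an argument used by Barnes for algebras over a field~\cite{Barnes}. Let $[M,M]\leq\Phi(Q)$. We take Leibniz rings to be left Leibniz, and write $\ad a$ for left multiplication by $a$. For $a\in M$, homogeneous in the graded case, $\ad a$ is a derivation whose square lands in $\Phi(Q)$. For large $k$, Fitting's lemma gives
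\[
Q=\Ker(\ad a)^k+\Phi(Q).
\]
The first summand is a subalgebra. In the restricted case this is because it contains~$a$, so that along with $x$ it contains $(\ad a)(x^{[p]})=-(\ad x)^p(a)$, hence $x^{[p]}$. It follows that $\ad a$ is nilpotent. These operators form a set which is closed under commutators. By the Engel--Jacobson theorem~\cite[Chapter~II]{Jacobson}, applied to the vector spaces $p^iQ/p^{i+1}Q$ for all primes $p$, they generate a nilpotent associative ring. In a left Leibniz ring, each product of $j$ elements is an integral combination of right-normed products of $j$ elements. This settles (d) and (f).

In case (e), $\ad a=\{a,-\}$ is a derivation of both multiplications, so $M$ is nilpotent as a Lie ring. Let $u\in M$ be an idempotent of the commutative multiplication. Then $u\in\Phi(Q)$, and $\{u,x\}=2u\{u,x\}$ forces $\{u,x\}=0$ for all $x$. So the annihilator $P$ of $u$ is a subalgebra, and $Q=P+uQ=P+\Phi(Q)$. Hence $u=0$, and the finite associative ring $M$ is nilpotent. Since each Poisson monomial is a sum of products of Lie monomials, $M$ is nilpotent.
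\end{proof}

\subsection{Lie algebras with a derivation.}
Lie algebras over $\FF_3$ equipped with a derivation form a variety which is equivalent to $\Pt_X(\Lie_{\FF_3})$, where $X$ is one-dimensional. It is semi-abelian and algebraically coherent~\cite[Corollary~3.5]{CGV}. It is even locally algebraically cartesian closed, since $\Lie_{\FF_3}$ is~\cite{Gray} and this property passes to categories of points. In the next proof, an inner derivation plays the role of the constant in Bryant's pointed group~\cite{Bryant}.

\begin{theorem}\label{counterexample}
There is a finite Lie algebra over $\FF_3$ with a derivation whose identities are not finitely based.
\end{theorem}
\begin{proof}
Let $L$ have a basis $t$, $u$, $v$, $z$, where $z$ is central and
\[
\{t,u\}=u,\qquad\{t,v\}=-v,\qquad\{u,v\}=z.
\]
Put $D=\ad(u+v)$, and let $\tau(x)$ be the coefficient of $t$ in $x$. Modulo $z$ we have $Dx=\tau(x)(v-u)$, and $\ad x$ acts on $u$ and $v$ as $\tau(x)\ad t$. For odd $k$, the term
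\[
w_k=\{(\ad x_1)\cdots(\ad x_k)(Dx_{k+1}),\;Dx_{k+2}\}
\]
therefore takes the value $\tau(x_1)\cdots\tau(x_{k+2})\{-u-v,v-u\}=\tau(x_1)\cdots\tau(x_{k+2})z$.

View the free algebra of countable rank in the variety generated by $(L,D)$ as an algebra of term functions on $L$. Let $I_j$ consist of those term functions which have the form $h(\tau(x_1),\tau(x_2),\dots)z$, for a polynomial $h$ of degree at most $j$. This is a central subspace killed by $D$, hence an ideal. It is stable under substitution, because $\tau$ of any term is a linear combination of the $\tau(x_i)$. So $I_j$ is the ideal of identities of a subvariety $\V_j$. A product of $k+2$ distinct variables does not agree, as a function over $\FF_3$, with a polynomial of lower degree. Hence $w_k\in I_j$ if and only if $k+2\leq j$, and the chain $\V_1\supseteq\V_2\supseteq\cdots$ does not stabilise. Its intersection is thus not finitely based. By~\cite[Theorem~1.2]{AM} it is generated by a finite algebra.
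\end{proof}

\section{Summary of results}
Let $A$ be a finite algebra which generates an algebraically coherent semi-abelian variety $\V$. Then:
\begin{enumerate}
\item[(a)] for large $n$, the variety $\V^{(n)}$ is algebraically coherent and generated by a finite algebra, see~\ref{main A};
\item[(b)] $A$ is a direct factor of a finitely based finite algebra, see~\ref{corollary};
\item[(c)] if $\V$ satisfies \GC, then it is a Cross variety, see~\ref{main B} and~\ref{examples}.
\end{enumerate}
Without algebraic coherence, (a) and (b) fail by Isaev's example~\cite{Isaev}. Without \GC, the conclusion of (c) fails by~\ref{counterexample}. Condition \GC\ is only shown to be sufficient: we do not have a structural description of all finitely based finite algebras in algebraically coherent varieties.

\end{document}
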